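\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the quantitative stability of quasi-linear stratification in the IPM equation with the sharp decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jo and Kim on the stability of quasi-linearly stratified densities in the incompressible porous medium equation on $\R^2$, including its dependence on the buoyancy frequency $N$ and its sharp decay rates. The velocity solves an Euler equation with a damping force, and this makes $\|\p_1u\|_{H^{m-1}}$ a Lyapunov functional for small solutions. Combined with one energy inequality, it gives global existence and decay through a single application of Gr\"onwall's inequality. The argument works for every real $m>2$ and yields a rate for the uniform convergence of the density. It also proves the companion theorems on $\T^2$ and $\T\times[-1,1]$.
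\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The inviscid IPM equation and stratification}

A density $\rho$ carried through a porous medium under Darcy's law satisfies
\begin{equation}\tag{IPM}
\p_t\rho+u\cdot\nabla\rho=0,\qquad u=-\nabla p+(0,\rho),\qquad \operatorname{div}u=0 .
\end{equation}
Every profile $\rho_s(x_2)$ is a steady state. With this sign convention gravity points upward, so the stable profiles are the increasing ones. We consider the quasi-linear profiles
\[
\rho_s(x_2)=\int_0^{x_2}\big(N+\sigma(y)\big)\ud y,\qquad N>0,\quad \sigma\in\mathcal S(\R).
\]
The disturbance $\theta=\rho-\rho_s$ solves
\begin{equation}\label{eq}
\p_t\theta+u\cdot\nabla\theta=-(N+\sigma(x_2))u_2,\qquad u=\PP(\theta e_2),\qquad \theta|_{t=0}=\theta_0,
\end{equation}
where $\PP$ is the Leray projector. When $\sigma=0$, the linearized equation damps the frequency $\xi$ at the rate $N\xi_1^2/|\xi|^2$. This rate vanishes on the vertical axis, and $\|\nabla u_2\|_{L^\infty}$, which governs the growth of Sobolev norms, is not visibly integrable in time.

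\subsection{Previous results}

Stability of the linear profile was first proved by Elgindi \cite{E} on $\R^2$ and $\T^2$, and then by Castro, C\'ordoba and Lear \cite{CCL} on the strip, for very regular data. Jo and Kim \cite{JK} treated the quasi-linear profiles in $H^m(\R^2)$ for integers $m>3$, and the linear profile on the two periodic domains, with sharp rates and explicit dependence on $N$. They obtain global existence from Duhamel's formula in Fourier--Lebesgue spaces, and derive the rates afterwards by separate arguments. Bianchini, Crin-Barat and Paicu \cite{BCP} reached regularity above $3$ for the linear profile on $\R^2$ using anisotropic Besov spaces.

A different method, based on the potential energy and on time-averaged decay, is due to Park \cite{P}. It was extended to general monotone profiles on $\T\times\R$, for all real $m>2$, by Bianchini, Jo, Park and Wang \cite{BJPW}, and then to such profiles in the channel by Banihashemi, Mohammadkhani and Nguyen \cite{BMN}. The threshold $m>2$ cannot be lowered to $m=2$ \cite{BCM}.

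Two recent papers reach $m>2$ on $\R^2$ for $\sigma=0$. Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} use isopycnal coordinates and anisotropic Besov spaces, and obtain rates under an additional condition on the data. Li and Li \cite{LL} simplify the proof of global stability by inserting a power of $\p_2\rho$ as a weight in the energy, which they estimate by a multilinear Fourier expansion. They also prove convergence in $H^m$, without a rate. The main theorems of these two papers do not cover $\sigma\ne0$, or the rates of \cite{JK} for data that are only in $H^m$.

\subsection{Summary of main results}

\begin{itemize}
\item \textbf{A shorter proof.} Theorem~\ref{A} contains the main theorem of \cite{JK}. Its proof consists of three elementary lemmas and two differential inequalities. It needs no Duhamel formula, Besov spaces or change of coordinates, and the rates come out of the estimate that gives global existence.
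\item \textbf{A stronger statement.} For $\sigma\neq0$, the condition $3<m\in\mathbb N$ becomes $m>2$, less is required of $\sigma$, and the convergence $\|\theta\|_{L^\infty}\to0$ acquires a rate.
\item \textbf{One argument for three domains.} The other two theorems of \cite{JK} follow from the same inequalities.
\end{itemize}

\section{Main results}

\subsection{Notations}

We write $\jb\xi=(1+|\xi|^2)^{1/2}$, and normalize the Fourier transform so that $\p_j$ has symbol $i\xi_j$. On a torus, integrals in $\xi$ are sums over the dual lattice. The norm and inner product of $H^k$, with weight $\jb\xi^k$, are $\|\cdot\|_k$ and $(\cdot,\cdot)_k$. For integers $k\ge0$ we have $\|f\|_k^2=\sum_j\binom kj\|\nabla^jf\|_{L^2}^2$, and we use this norm on the strip as well. Throughout,
\[
m>2,\qquad s=m-1>1,\qquad n=\lceil m\rceil .
\]
The constants $C$, $C_0$ and those implicit in $\lesssim$ depend only on $m$ and the domain.

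\subsection{Statements}

\begin{maintheorem}\label{A}
Let $m>2$ be real. There are $C_0,C>0$ with the following property. If $N>0$, $\sigma\in\mathcal S(\R)$ and $\theta_0\in H^m(\R^2)$ satisfy
\begin{equation}\label{ass}
N\ge C_0\big(\|\theta_0\|_m+\|\sigma\|_{W^{n,\infty}}\big),
\end{equation}
then \eqref{eq} has a unique solution $\theta\in C([0,\infty);H^m)\cap C^1([0,\infty);H^{m-1})$. It satisfies
\begin{equation}\label{bound}
\sup_{t\ge0}\|\theta(t)\|_m^2+N\int_0^\infty\|u(t)\|_m^2\ud t\le4\|\theta_0\|_m^2
\end{equation}
and, for all $t\ge0$,
\begin{equation}\label{decay}
(1+Nt)^{\frac12}\|u(t)\|_m+(1+Nt)\|\nabla u_2(t)\|_{m-1}+(1+Nt)^{\frac14}\|\theta(t)\|_{W^{1,\infty}}\le C\|\theta_0\|_m .
\end{equation}
\end{maintheorem}

\begin{remark}
In \cite{JK}, the norm of $\sigma$ in \eqref{ass} is $\|\jb{\xi_2}^{m+1}\widehat\sigma\|_{L^1}$. This controls $\|\sigma\|_{W^{n,\infty}}$, because $n\le m+1$.
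\end{remark}

\begin{maintheorem}\label{B}
Let $m>2$ be real, let $\sigma=0$, and let $\theta_0\in H^m(\T^2)$ and $N>0$ satisfy $N\ge C_0\|\theta_0\|_m$. Then \eqref{eq} has a unique global solution in the class of Theorem~\ref{A}, and \eqref{bound} holds. Moreover, the profile
\begin{equation}\label{profile}
\theta_\infty(x_2)=\int_\T\theta_0\ud x_1-\int_0^\infty\!\!\int_\T(u\cdot\nabla\theta+Nu_2)\ud x_1\ud t
\end{equation}
is well defined, and for $0\le k\le m$ and $t\geq 0$,
\begin{equation}\label{decayT}
\|\theta(t)-\theta_\infty\|_k+(1+Nt)^{\frac12}\|u(t)\|_k+(1+Nt)\|u_2(t)\|_k\le C(1+Nt)^{-\frac{m-k}2}\|\theta_0\|_m .
\end{equation}
\end{maintheorem}

On $\Omega=\T\times[-1,1]$ we impose $u_2=0$ on $\p\Omega$. Following \cite{CCL}, let $X^m$ consist of the $f\in H^m(\Omega)$ such that $\p_2^jf=0$ on $\p\Omega$ for all even $j<m$.

\begin{maintheorem}\label{C}
For integers $m\ge3$, Theorem~\ref{B} holds on $\Omega$ with $\theta_0\in X^m$ and $\theta\in C([0,\infty);X^m)\cap C^1([0,\infty);X^{m-1})$.
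\end{maintheorem}

\begin{remark}
As in \cite{JK}, the Sobolev rates are sharp in the sense that no exponent can be improved for the linearized equation. For $N=1$ and $\sigma=0$, its solution is $\widehat\theta=e^{-tr^2}\widehat\theta_0$ with $r=|\xi_1|/|\xi|$. Let $\gamma>0$ and $j\in\{0,1,2\}$. On $\R^2$, the datum $\widehat\theta_0=r^{\gamma-1/2}\mathbf 1_{1<|\xi|<2}$ gives $\|r^j\widehat\theta\|_{L^2}\gtrsim(1+t)^{-(j+\gamma)/2}$. On $\T^2$, take $\widehat\theta_0=\jb\xi^{-m-1/2-\gamma}$ on the lattice lines where $|\xi_1|$ is smallest and nonzero, and zero elsewhere. This gives $\|\jb\xi^kr^j\widehat\theta\|_{L^2}\gtrsim(1+t)^{-(j+m-k+\gamma)/2}$.
\end{remark}

\subsection{Strategy for proofs}

The starting point is the identity $\p_tu+\PP(u\cdot\nabla u+u_2\nabla\rho)=0$. After one horizontal derivative, all of its nonlinear terms are absorbed by the damping. Hence $\|\p_1u\|_{m-1}=\|\nabla u_2\|_{m-1}$ decreases for as long as $\theta$ is small, with no assumption on the time integrability of $u$ (Proposition~\ref{lyap}). Adding $(1+Nt)^2\|\p_1u\|_{m-1}^2$ to the energy then closes the estimates. The deviation $\sigma$ is handled by writing the energy in terms of the vertical displacement of the fluid.

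Several ingredients are borrowed. The role of $\nabla u_2$ and the frequency splitting in Section~\ref{secT} go back to \cite{E}. An energy estimate for $\|\nabla u_2\|_{m-1}$ appears in \cite{JK}, where it is used after global existence and requires $\p_2u_2\in L^1_tL^\infty_x$. Closing the argument through a hierarchy of dissipations is the idea of \cite{P,BJPW}. Lemma~\ref{transport} is a version of the commutator estimates in \cite{JK,BJPW}, and Lemma~\ref{agmon} is an elementary form of the anisotropic embeddings in \cite{BCP}. The displacement and its potential energy are classical \cite{HM}, and related quantities are used in \cite{P,BJPW,BCSW}. We have not found the damped Euler equation, or the monotonicity that it implies, used in this problem before.

\section{Preliminaries}

Here and in Section~\ref{secR}, the domain is either $\R^2$ or a rectangular torus. On the torus, $\sigma=0$. Replacing $\theta(t,x)$ by $N^{-1}\theta(t/N,x)$ and $\sigma$ by $\sigma/N$, we assume from now on that
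\[
N=1,\qquad \delta:=\|\theta_0\|_m\le\eps,\qquad \|\sigma\|_{W^{n,\infty}}\le\eps,
\]
where $\eps=1/C_0$ is small. We put $\tau=1+t$.

Let $R$ be the Fourier multiplier with symbol $r(\xi)=|\xi_1|/|\xi|$, with $r(0)=1$. Darcy's law gives $|\widehat u|=r|\widehat\theta|$ and $u_2=R^2\theta$. Set $w=\p_1u$ and $A_j=\|R^j\nabla\theta\|_s$. Explicitly,
\[
A_0=\|\nabla\theta\|_s,\qquad A_1=\|\p_1\theta\|_s=\|\nabla u\|_s,\qquad A_2=\|\nabla u_2\|_s=\|w\|_s,\qquad A_3=\|w_2\|_s .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{convex}
A_1^2\le A_0A_2,\qquad A_2^2\le A_1A_3,\qquad\text{and hence}\qquad A_2^3\le A_0A_3^2 .
\end{equation}
We use freely the standard bounds
\begin{equation}\label{prod}
\|\widehat f\|_{L^1}\lesssim\|f\|_s,\qquad \|fg\|_k\lesssim\|f\|_s\|g\|_k,\qquad \|\sigma g\|_k\lesssim\eps\|g\|_k\qquad(|k|\le s).
\end{equation}
The last two follow from the algebra property of $H^s$ and the Leibniz rule, by duality and interpolation.

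\begin{lemma}\label{agmon}
We have $\|\widehat f\|_{L^1}\lesssim\|f\|_s^{1/2}\|Rf\|_s^{1/2}$, provided on the torus that $\widehat f(0,\xi_2)=0$ for all $\xi_2$.
\end{lemma}

\begin{proof}
For $\lambda>0$, the Cauchy--Schwarz inequality gives
\[
\|\widehat f\|_{L^1}^2\lesssim\big(\lambda\|f\|_s^2+\lambda^{-1}\|Rf\|_s^2\big)\int_{\xi_1\ne0}\frac{\lambda}{\lambda^2+r^2}\jb\xi^{-2s}\ud\xi .
\]
Where $L\le\jb\xi<2L$, we have $r\ge|\xi_1|/2L$. The integral of $\lambda/(\lambda^2+\xi_1^2/4L^2)$ in $\xi_1$ is $2\pi L$, and it controls the sum over the nonzero points of a lattice. So this region contributes $O(L^{2-2s})$, which is summable over $L=1,2,4,\dots$. Now choose $\lambda=\|Rf\|_s/\|f\|_s$.
\end{proof}

\begin{lemma}\label{transport}
Let $u,g\in H^\infty$ be real, with $\operatorname{div}u=0$, and let $|k|\le m$. Then
\[
|(u\cdot\nabla g,g)_k|\lesssim\|\nabla u\|_s\|\p_1g\|_{k-1}\|g\|_k+\|\widehat{\nabla u_2}\|_{L^1}\|g\|_k^2 .
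\]
\end{lemma}

\begin{proof}
Put $G=\jb\xi^k|\widehat g|$ and $h=|\xi_1|/\jb\xi$. Subtracting $(u\cdot\nabla\jb D^kg,\jb D^kg)_0=0$, we get
\[
|(u\cdot\nabla g,g)_k|\lesssim\iint|\widehat u(p)\cdot\zeta|\,(\Lambda^m-1)\,G(\zeta)G(\xi)\ud\zeta\ud\xi,\qquad p=\xi-\zeta,
\]
where $\Lambda$ is the larger of $\jb\xi/\jb\zeta$ and its inverse. Since $\widehat u(p)\cdot p=0$ and $u$ is real, the integrand is symmetric in $\xi$ and $\zeta$. We may therefore restrict to $|\zeta|\le|\xi|$, where
\[
|\widehat u(p)\cdot\zeta|\,(\Lambda^m-1)\le mK,\qquad K:=\Lambda^s\,|p|\,|\widehat u(p)\cdot\zeta|/\jb\zeta .
\]
If $|p|\le|\zeta|$, then $\Lambda\le2$, so
\[
K\lesssim|p||\widehat u_1(p)|\,h(\zeta)+|p||\widehat u_2(p)| .
\]
If $|p|>|\zeta|$, then $|\xi|\le2|p|$. Again by $\widehat u(p)\cdot p=0$, we have $|p||\widehat u(p)\cdot\zeta|=|\widehat u(p)||\xi_1\zeta_2-\xi_2\zeta_1|$. As $|\zeta|/\jb\zeta\le|\xi|/\jb\xi$, it follows that
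\[
K\le\Lambda^s|\widehat u(p)||\xi|\big(h(\xi)+h(\zeta)\big)\lesssim\jb p^s|p||\widehat u(p)|\,\jb\zeta^{-s}\big(h(\xi)+h(\zeta)\big).
\]
Apply Young's convolution inequality, placing the function of $p$ in $L^1$ in the first case and the function of $\zeta$ in $L^1$ in the second. This proves the claim, because $\jb\cdot^{-s}\in L^2$ and $\|hG\|_{L^2}\simeq\|\p_1g\|_{k-1}$.
\end{proof}

The third lemma is needed only when $\sigma\neq0$.

\begin{lemma}\label{comp}
Let $\rho=\rho_s+\theta$ with $\|\theta\|_m\le1$. For $0<k\le m$ and $\Psi\in W^{\lceil k\rceil,\infty}(\R)$,
\[
\|\Psi(\rho)f\|_k\lesssim\|\Psi\|_{W^{\lceil k\rceil,\infty}}\|f\|_k .
\]
\end{lemma}

\begin{proof}
For $k\le1$, note that $\Psi(\rho)$ is bounded and Lipschitz, and interpolate between $L^2$ and $H^1$. For $k>1$, argue by induction on $\lceil k\rceil$ from
\[
\|\Psi(\rho)f\|_k\le\|\Psi(\rho)f\|_{k-1}+\|\Psi(\rho)\nabla f\|_{k-1}+\|\Psi'(\rho)f\nabla\rho\|_{k-1},
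\]
using that $\|f\nabla\rho\|_{k-1}\lesssim\|f\|_{k-1}$ by \eqref{prod}.
\end{proof}

\subsection{Existence of local-in-time solutions}

We take for granted the classical local theory; see \cite{CGO}, and \cite[Chapter~3]{MB}, \cite{KP} for the method. The term $(1+\sigma)u_2$ does not affect it, being linear and bounded on every $H^k$. The facts we need are these. For $\theta_0\in H^m$, $m>2$, there is a unique maximal solution in $C([0,T^*);H^m)\cap C^1([0,T^*);H^{m-1})$, and its $H^m$ norm is unbounded if $T^*<\infty$. Higher Sobolev regularity persists on $[0,T^*)$. Solutions that are bounded in $H^m$ on $[0,T]$ depend continuously on their data in $L^2$.

Consequently we may assume $\theta_0\in H^\infty$ whenever we differentiate a norm in time. For general data, truncate $\widehat\theta_0$ and pass to the limit in the resulting Sobolev bounds by Fatou's lemma.

\section{Proof of Theorem~\ref{A}}\label{secR}

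\subsection{Energy inequalities}

In this subsection, $\theta$ is a smooth solution on a time interval on which
\begin{equation}\label{boot}
\|\theta(t)\|_m\le2\eps .
\end{equation}

\begin{proposition}\label{lyap}
For $|k|\le s$,
\begin{equation}\label{wk}
\ddt\|w\|_k^2+\frac32\|w_2\|_k^2\le CA_2\|w\|_k^2 .
\end{equation}
In particular,
\begin{equation}\label{mono}
\ddt A_2^2+A_3^2\le0 .
\end{equation}
\end{proposition}

\begin{proof}
The vorticity $\p_1u_2-\p_2u_1$ equals $\p_1\theta=\p_1\rho$. Therefore
\[
u\cdot\nabla u+u_2\nabla\rho=\tfrac12\nabla|u|^2+(-u_2,u_1)\p_1\rho+u_2\nabla\rho=\tfrac12\nabla|u|^2+(u\cdot\nabla\rho)e_2 .
\]
Since $\p_tu=-\PP((u\cdot\nabla\rho)e_2)$, we obtain
\begin{equation}\label{euler}
\p_tu+\PP(u\cdot\nabla u+u_2\nabla\rho)=0 .
\end{equation}
Apply $\p_1$, and use $\PP(u_2\nabla\p_1\theta)=-\PP(\p_1\theta\nabla u_2)$. This gives
\[
\p_tw+\PP\big(u\cdot\nabla w+(1+\sigma)w_2e_2+F\big)=0,\qquad F=w\cdot\nabla u+w_2\nabla\theta-\p_1\theta\nabla u_2 .
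\]
As $\nabla u_2=(w_2,-w_1)$, the components of $F$ are
\[
F_1=w_1^2+w_2\p_2u_1,\qquad F_2=w_1\p_1\theta+w_2\p_2\theta .
\]
Let $y=\|w\|_k$ and $z=\|w_2\|_k$. By \eqref{prod},
\[
|(F,w)_k|+|(\sigma w_2,w_2)_k|\lesssim(A_2y+A_1z)y+(A_1y+A_0z)z+\eps z^2 .
\]
Since $\p_1w=(-\p_2w_2,\p_1w_2)$, we have $\|\p_1w\|_{k-1}\le z$, and Lemma~\ref{transport} gives
\[
|(u\cdot\nabla w,w)_k|\lesssim A_1yz+A_2y^2 .
\]
Pairing the equation with $w$ in $H^k$, and recalling that $A_0\le2\eps$, we find
\[
\frac12\ddt y^2+z^2\le C\big(\eps z^2+A_1yz+A_2y^2\big).
\]
Young's inequality and $A_1^2\le A_0A_2\le A_2$ yield \eqref{wk}. For $k=s$, the right side of \eqref{wk} is $CA_2^3\le CA_0A_3^2\le\frac12A_3^2$ by \eqref{convex}.
\end{proof}

Next we define the energy. The vertical displacement $\eta$ and its potential energy density $\Phi$ are
\[
\eta=\rho_s^{-1}(\rho)-x_2,\qquad \Phi=\int_{x_2}^{\rho_s^{-1}(\rho)}\big(\rho-\rho_s(y)\big)\ud y .
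\]
Both are functions of $(x_2,\rho)$, and $\rho$ is transported. Hence
\begin{equation}\label{disp}
(\p_t+u\cdot\nabla)\eta=-u_2,\qquad(\p_t+u\cdot\nabla)\Phi=-\theta u_2 .
\end{equation}
Put
\[
E=\|\eta\|_m^2-\|\eta\|_0^2+2\int\Phi\ud x .
\]
When $\sigma=0$, we simply have $\eta=\theta$, $\Phi=\theta^2/2$ and $E=\|\theta\|_m^2$.

\begin{proposition}\label{energy}
We have $\big|E-\|\theta\|_m^2\big|\lesssim\eps\|\theta\|_m^2$ and
\begin{equation}\label{Eineq}
\ddt E+\frac32\|u\|_m^2\le CA_1^{1/4}A_3^{3/4}E .
\end{equation}
\end{proposition}

\begin{proof}
The function $\psi=(\rho_s^{-1})'-1=-\frac{\sigma}{1+\sigma}\circ\rho_s^{-1}$ satisfies $\|\psi\|_{W^{n,\infty}}\lesssim\eps$ by the chain rule. Moreover,
\[
\eta-\theta=\int_0^1\psi(\rho_s+\lambda\theta)\,\theta\ud\lambda,\qquad\p_1(\eta-\theta)=\psi(\rho)\p_1\theta .
\]
Lemma~\ref{comp} therefore gives
\begin{equation}\label{close}
\|\eta-\theta\|_m\lesssim\eps\|\theta\|_m,\qquad\|\p_1(\eta-\theta)\|_s\lesssim\eps A_1 .
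\end{equation}
Since $|\rho_s'-1|\le\eps$, we also have $|2\Phi-\eta^2|\le\eps\eta^2$. This proves the first assertion.

By \eqref{disp} and the identity $(u_2,\theta)_m=\|u\|_m^2$,
\[
\frac12\ddt E+\|u\|_m^2=-(u\cdot\nabla\eta,\eta)_m-\big[(u_2,\eta-\theta)_m-(u_2,\eta-\theta)_0\big].
\]
The bracket pairs $\theta$ with $\eta-\theta$ through the symbol $(\jb\xi^{2m}-1)r^2\le m\,\xi_1^2\jb\xi^{2s}$. By \eqref{close}, it is $O(\eps A_1^2)$. Lemma~\ref{transport} and \eqref{close} give
\[
|(u\cdot\nabla\eta,\eta)_m|\lesssim\eps A_1^2+\|\widehat{\nabla u_2}\|_{L^1}E .
\]
Finally, $A_1\le\|u\|_m$, while $\|\widehat{\nabla u_2}\|_{L^1}\lesssim(A_2A_3)^{1/2}\le A_1^{1/4}A_3^{3/4}$ by Lemma~\ref{agmon} and \eqref{convex}.
\end{proof}

\subsection{Proof of the global existence of solutions}

As long as \eqref{boot} holds, \eqref{mono} and \eqref{convex} give
\[
\ddt(\tau^2A_2^2)+\tau^2A_3^2\le2\tau A_1A_3\le\frac12\tau^2A_3^2+2\|u\|_m^2 .
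\]
Add one eighth of this to \eqref{Eineq}. The functional $M=E+\frac18\tau^2A_2^2$ then satisfies
\[
\ddt M+\frac54\|u\|_m^2+\frac1{16}\tau^2A_3^2\le C\tau^{-3/4}\|u\|_m^{1/4}(\tau A_3)^{3/4}E\le C\tau^{-3/4}\big(\|u\|_m+\tau A_3\big)E .
\]
By Young's inequality and $E^2\lesssim\eps^2M$,
\[
\ddt M+\|u\|_m^2+\frac1{32}\tau^2A_3^2\le C\eps^2\tau^{-3/2}M .
\]
Since $\tau^{-3/2}$ is integrable and $M(0)\le(\frac98+C\eps)\delta^2$, Gr\"onwall's inequality shows that, for small $\eps$,
\begin{equation}\label{main}
M(t)+\int_0^t\Big(\|u\|_m^2+\frac1{32}\tau^2A_3^2\Big)\ud t'\le\frac32\delta^2 .
\end{equation}
In particular $\|\theta(t)\|_m^2\le2\delta^2\le2\eps^2$, which improves on \eqref{boot}. By continuity, \eqref{boot} holds on all of $[0,T^*)$. Hence $T^*=\infty$, and \eqref{main} holds for all time. This proves global existence and \eqref{bound}.

\subsection{Proof of the decay estimates}

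From \eqref{main} and \eqref{convex} we read off
\begin{equation}\label{rates}
\|\nabla u_2\|_s=A_2\lesssim\delta\tau^{-1},\qquad\|\nabla u\|_s=A_1\le(A_0A_2)^{1/2}\lesssim\delta\tau^{-1/2}.
\end{equation}
For the $L^2$ norm of $u$, pair \eqref{euler} with $u$ and use $\p_2\rho\ge\frac12$:
\[
\frac12\ddt\|u\|_0^2=-\int\big(u_2^2\,\p_2\rho+u_1u_2\,\p_1\theta\big)\ud x\le\frac12\|\p_1\theta\|_{L^\infty}^2\|u\|_0^2\lesssim A_1^2\|u\|_0^2 .
\]
Since $\int_0^\infty A_1^2\ud t\lesssim1$, we get $\|u(t)\|_0\lesssim\|u(t')\|_0$ whenever $t'\le t$. Thus
\[
\tau\|u(t)\|_0^2\lesssim\|u(0)\|_0^2+\int_0^t\|u\|_0^2\ud t'\lesssim\delta^2 ,
\]
and together with \eqref{rates} this gives $\|u\|_m\lesssim\delta\tau^{-1/2}$.

Everything so far holds on the torus as well. On $\R^2$ we may also apply Lemma~\ref{agmon} to $\theta$ and $\nabla\theta$, which gives
\[
\|\theta\|_{W^{1,\infty}}\lesssim\|\theta\|_m^{1/2}\|u\|_m^{1/2}\lesssim\delta\tau^{-1/4}.
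\]
Undoing the scaling yields \eqref{decay}, and Theorem~\ref{A} is proved. \qed

\section{Proof of Theorem~\ref{B}}\label{secT}

Section~\ref{secR} already gives global existence and \eqref{bound}. By interpolation, it suffices to prove \eqref{decayT} for $k=0$ and $k=m$. Integrating \eqref{eq} over the torus shows that the common mean of $\theta$ and $u_2$ is $O(\delta e^{-t})$. So the bounds on $u$ and $u_2$ for $k=m$ are known too.

The faster decay for $k=0$ comes from the inequality $r^{-1}\lesssim\jb\xi$, valid at lattice points with $\xi_1\ne0$. Let $y=\|w\|_{-1}$ and $z=\|w_2\|_{-1}=\|Rw\|_{-1}$. Since $|\widehat w|=|\xi||\widehat u_2|$, we have $\|u_2\|_0\lesssim y+\delta e^{-t}$. For small $\eps$, \eqref{wk} and \eqref{rates} give $\ddt y^2+z^2\le\tau^{-1}y^2$. Therefore
\[
\ddt(\tau^{m+2}y^2)\le(m+3)\tau^{m+1}y^2-\tau^{m+2}z^2 .
\]
On the Fourier side, the right side is $\jb\xi^{-2}|\widehat w|^2$ summed against $\tau^{m+1}(m+3-\tau r^2)$. This factor is negative unless $\tau r^2\le m+3$. In that case, on the support of $\widehat w$, it is at most
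\[
C\tau^2r^{2-2m}\lesssim\tau^2r^2\jb\xi^{2m}.
\]
Hence $\ddt(\tau^{m+2}y^2)\lesssim\tau^2A_3^2$, and \eqref{main} gives
\[
\|u_2\|_0\lesssim\delta\tau^{-1-m/2}.
\]
Distinguishing the cases $\tau r^2\ge1$ and $\tau r^2<1$, we also have $r\le\tau^{1/2}r^2+C\tau^{-(m+1)/2}\jb\xi^m$. It follows that
\[
\|u\|_0\le\tau^{1/2}\|u_2\|_0+C\tau^{-(m+1)/2}\|\theta\|_m\lesssim\delta\tau^{-(m+1)/2}.
\]
By \eqref{eq} and \eqref{rates},
\[
\|\p_t\theta\|_0\lesssim\|u_2\|_0+A_1\|u\|_0\lesssim\delta\tau^{-1-m/2}.
\]
So $\theta(t)$ has a limit $\theta_\infty$ in $L^2$, with $\|\theta(t)-\theta_\infty\|_0\lesssim\delta\tau^{-m/2}$. Fatou's lemma gives $\|\theta_\infty\|_m\le2\delta$, which settles the case $k=m$. Since $A_1\to0$, the limit does not depend on $x_1$. Integrating \eqref{eq} in $x_1$ and $t$ identifies it with \eqref{profile}. \qed

\section{Proof of Theorem~\ref{C}}

Odd reflection across $x_2=\pm1$ identifies $X^m$ with the subspace of $H^m(\T\times\R/4\mathbb Z)$ on which
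\begin{equation}\label{sym}
\theta(x_1,2-x_2)=-\theta(x_1,x_2),
\end{equation}
and it multiplies the norm by $\sqrt2$. Indeed, the conditions defining $X^m$ say exactly that the derivatives of order less than $m$ of the extension have no jumps.

For $\theta$ satisfying \eqref{sym}, the field $u=\PP(\theta e_2)$ has $u_1$ even and $u_2$ odd across both lines. In particular $u_2=0$ on $\p\Omega$. By uniqueness of the Helmholtz decomposition, $u|_\Omega$ is the Darcy velocity of $\theta|_\Omega$.

Equation \eqref{eq} with $\sigma=0$ is invariant under $\theta\mapsto-\theta(x_1,2-x_2)$, so by uniqueness \eqref{sym} persists in time. Solutions in $X^m$ are therefore exactly the restrictions of periodic solutions satisfying \eqref{sym}. The proof of Theorem~\ref{B} applies on any rectangular torus, and restricting its conclusions to $\Omega$ proves Theorem~\ref{C}. \qed

\end{document}
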